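\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\LHF}{\mathsf{LHF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The converse to Kleiner's theorem for solvable groups]
{A short proof of the converse to Kleiner's theorem for solvable groups}
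\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyerovitch and Yadin showed that a finitely generated virtually solvable group is
virtually nilpotent if its harmonic functions of linear growth form a finite
dimensional space. We give a short proof, in which the only estimate needed on the
affine group is a one-step drift inequality for $\log(1+|\xi|)$. The proof uses a
second moment in place of an exponential one, and the harmonic functions it produces
are Lipschitz.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kleiner's proof \cite{Kleiner} of Gromov's theorem rests on a finiteness statement:
on a group of polynomial growth, there are only finitely many linearly independent
harmonic functions that grow at most at a given polynomial rate. Meyerovitch and Yadin
proposed that no other groups have this property.

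\begin{conj}[\cite{MY}]\label{conj:main}
Let $\mu$ be a symmetric probability measure on a group $\GG$, whose support is finite
and generates $\GG$. If the $\mu$-harmonic functions of linear growth form a finite
dimensional space, then $\GG$ is virtually nilpotent.
\end{conj}

The main theorem of \cite{MY} confirms this for virtually solvable groups, and allows
$\mu$ to have an exponential tail. Our purpose is to give a simpler proof of that
theorem. We fix notation first. The statements, and a comparison with earlier
arguments, are in Section \ref{sec:results}.

\subsection{Notation}

Let $\GG$ be a group with a finite symmetric generating set $S$. We write $\|x\|$ for
word length and $\dist(x,y)=\|x^{-1}y\|$, and keep $|\cdot|$ for absolute values.

A probability measure $\mu$ on $\GG$ is \define{symmetric} if $\mu(x)=\mu(x^{-1})$ for
all $x$, and \define{adapted} if $\supp\mu$ generates $\GG$. We call $\mu$
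\define{admissible} if it is symmetric, adapted, and
$\sum_x\mu(x)\|x\|^2<\infty$. The \define{courteous} measures of \cite{MY} are the
symmetric adapted ones with $\sum_x\mu(x)e^{\varepsilon\|x\|}<\infty$ for some
$\varepsilon>0$. Thus every courteous measure is admissible.

A function $f:\GG\to\C$ is \define{$\mu$-harmonic} if $f(x)=\sum_s\mu(s)f(xs)$ for all
$x$, the sum converging absolutely. Let $\HF_k(\GG,\mu)$ consist of the $\mu$-harmonic
functions with $|f(x)|=O((1+\|x\|)^k)$; for $k=1$ we speak of \define{linear growth}.
The Lipschitz $\mu$-harmonic functions form a subspace
$\LHF(\GG,\mu)\subset\HF_1(\GG,\mu)$. These spaces are preserved by the action
$(yf)(x)=f(y^{-1}x)$.

The \define{affine group} $\Aff(\FF)$ of a field $\FF$ consists of the maps
\[
 x:\FF\to\FF,\qquad x\xi=\lambda(x)\xi+c(x),\qquad
 \lambda(x)\in\FF^\times,\ c(x)\in\FF .
\]
The map $\lambda$ is a homomorphism, and its kernel is the group of translations.

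Throughout, $U_1,U_2,\dots$ are independent with law $\mu$.

\subsection{Statement of main results}\label{sec:results}

For courteous $\mu$, the following is Theorem 1.4 of \cite{MY}.

\begin{thm}\label{thm:main}
Suppose that $\GG$ is finitely generated and virtually solvable, that $\mu$ is
admissible, and that $\HF_k(\GG,\mu)$ is finite dimensional for some $k\ge1$. Then
$\GG$ is virtually nilpotent.
\end{thm}

As in \cite{MY}, a theorem of Groves reduces the problem to the affine group, where
the work lies. The courteous case of the next statement is Theorem 1.6 of \cite{MY}.

\begin{thm}\label{thm:affine}
Suppose that $\GG\le\Aff(\FF)$ is finitely generated and not virtually abelian, and
that $\mu$ is admissible. Then $\HF_1(\GG,\mu)$ contains a positive function $f$ with
$\dim\spn(\GG f)=\infty$.
\end{thm}

The function is
\[
 f(x)=\lim_{n}\frac1{Z_n}\sum_{t<n}\E\,\varphi(x\xi_t),
\]
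where $(\xi_t)_t$ is the random walk induced on $\FF$, $\varphi$ is a bump function,
and the limit is taken along a subsequence. The point of the proof is the choice of
$Z_n$. We bound the drift of $\log(1+|\xi_t|)$ by a positive function, and let $Z_n$
be the expected sum of this bound over the first $n$ steps. One telescoping sum then
shows that the expected time spent in each annulus of a fixed shape is $O(Z_n)$, and
that $Z_n\to\infty$. All the properties of $f$ follow from these two facts.

Let us compare this with earlier work. In \cite{MY} the harmonic function is a limit of
rescaled exit probabilities. These have to be bounded from above and from below, which
takes a series of exit and occupation estimates for walks on the reals, together with
an anti-concentration argument. None of these is needed here.

Our construction is closer to that of Perl and Yadin \cite{PY}, who proved the analog
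of Theorem \ref{thm:main} for connected groups. They use the function
$x\mapsto\int\varphi(x\xi)\,d\nu(\xi)$, with $\nu$ a stationary Radon measure on
$\mathbb{R}^d$. This way of producing harmonic functions goes back to Bougerol and
\'Elie \cite{BE} and to Babillot, Bougerol and \'Elie \cite{BBE}. In \cite{PY} the
existence of $\nu$ is quoted from \cite{BBE}. Linear growth is derived from the work of
Brofferio and Buraczewski \cite{BB}, who used renewal theory on the affine group to
show that $\nu$ grows logarithmically. Infinite dimensionality is a separate theorem
there. In the present proof, Lemma \ref{lem:key} replaces the first two inputs, over any
field with an absolute value, and a diagonally dominant matrix replaces the third.
The general tools behind Lemma \ref{lem:key} are classical: drift inequalities (see
e.g.\ \cite{Lamperti}), and stationary measures as limits of normalized occupation
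measures (cf.\ \cite{Lin}).

Apart from textbook facts we quote two algebraic results, Theorem \ref{thm:groves} and
Lemma \ref{lem:tits}. Both are also quoted in \cite{MY}. Section \ref{sec:reduction}
deduces Theorem \ref{thm:main} from Theorem \ref{thm:affine}, which is proved in
Sections \ref{sec:line} and \ref{sec:function}.

\section{Further consequences and open questions}

\subsection{Lipschitz harmonic functions}

Meyerovitch and Yadin expected their function to be Lipschitz, and pointed out that
this would give the following strengthening \cite[Section 2.3]{MY}.

\begin{cor}\label{cor:lip}
The conclusion of Theorem \ref{thm:main} still holds if only $\LHF(\GG,\mu)$ is assumed
to be finite dimensional.
\end{cor}

For the function constructed here the Lipschitz bound is a short computation. It is
given in Section \ref{sec:lip}, and is not used for Theorem \ref{thm:main}.

\subsection{Other groups and measures}

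Our argument needs an affine action, so it does not settle Conjecture \ref{conj:main}
in general. It also needs the second moment, which makes the drift bound of
Lemma \ref{lem:drift} summable. The definition of $\HF_1$ calls only for a first moment.

\begin{ques}
Is Theorem \ref{thm:affine} true for symmetric adapted measures with a finite first
moment?
\end{ques}

\section{Reduction to the affine group}\label{sec:reduction}

\subsection{Passing to a finite index subgroup}

The next lemma is standard (compare \cite{BE} and \cite[Section 3.1]{MY}). We include
the proof, which is brief for second moments.

\begin{lem}\label{lem:index}
Let $\mu$ be admissible on $\GG$ and let $\HH\le\GG$ have finite index. There is an
admissible measure $\mu_\HH$ on $\HH$ such that every $f\in\HF_1(\HH,\mu_\HH)$ extends
to some $F\in\HF_1(\GG,\mu)$. If $f$ is Lipschitz then so is $F$.
\end{lem}

\begin{proof}
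Recall that $\HH$ is finitely generated, with word metric bi-Lipschitz to the
restriction of $\dist$. Let $X_t=xU_1\cdots U_t$ be the walk started at $x$, and let
$\tau=\inf\{t\ge1: X_t\in\HH\}$. The cosets $\HH X_t$ form a finite irreducible Markov
chain, so $\PP_x[\tau\ge t]$ decays exponentially, uniformly in $x$. We have
$\dist(x,X_\tau)\le\sum_{t\ge1}\|U_t\|\one_{\{\tau\ge t\}}$, and $U_t$ is independent of
$\{\tau\ge t\}$. By Minkowski's inequality,
\begin{equation}\label{eq:return}
 \big(\E_x\dist(x,X_\tau)^2\big)^{1/2}
 \le\big(\E\|U_1\|^2\big)^{1/2}\sum_{t\ge1}\PP_x[\tau\ge t]^{1/2}\le B,
\end{equation}
with $B<\infty$ independent of $x$.

Let $\mu_\HH$ be the law of $X_\tau$ when $x=1$. It has a second moment by
\eqref{eq:return}. It is symmetric, because
$(s_1,\dots,s_t)\mapsto(s_t^{-1},\dots,s_1^{-1})$ is a probability preserving bijection
from first-return paths ending at $h$ to those ending at $h^{-1}$. It is adapted,
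because a path from $1$ to $h\in\HH$ with steps in $\supp\mu$ can be cut at its visits
to $\HH$.

Put $F(x)=\E_xf(X_\tau)$. By \eqref{eq:return}, $F$ has linear growth. Since $f$ is
$\mu_\HH$-harmonic, $F=f$ on $\HH$. Conditioning on the first step therefore gives
$F(x)=\sum_s\mu(s)F(xs)$. Finally, if $f$ is $L$-Lipschitz for $\dist$, then
$|F(x)-F(y)|\le L(\dist(x,y)+2B)$ by \eqref{eq:return}, so $F$ is Lipschitz.
\end{proof}

\subsection{The reduction}

We use Groves' theorem in the form stated in \cite[Theorem 1.2]{BC}. A full proof is in
\cite[Sections 4 and 5]{Breuillard}.

\begin{thm}[Groves \cite{Groves}]\label{thm:groves}
If a finitely generated virtually solvable group is not virtually nilpotent, then it
has a finite index subgroup $\HH$ with a homomorphism $\pi:\HH\to\Aff(\FF)$, for some
field $\FF$, such that $\pi(\HH)$ is not virtually nilpotent.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:affine}]
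Suppose that $\GG$ is not virtually nilpotent, and take $\HH$ and $\pi$ from
Theorem \ref{thm:groves}. The map $\pi:\HH\to\pi(\HH)$ is Lipschitz for word metrics.
Hence $\mu'=\pi_*\mu_\HH$ is admissible on $\pi(\HH)$, and $f\mapsto f\circ\pi$ embeds
$\HF_1(\pi(\HH),\mu')$ in $\HF_1(\HH,\mu_\HH)$. By Lemma \ref{lem:index} and
Theorem \ref{thm:affine}, for every $k\ge1$,
\[
 \dim\HF_k(\GG,\mu)\ge\dim\HF_1(\HH,\mu_\HH)\ge\dim\HF_1(\pi(\HH),\mu')=\infty .
 \qedhere
\]
\end{proof}

\section{Random walks on the affine line}\label{sec:line}

From now on $\GG$ and $\mu$ are as in Theorem \ref{thm:affine}.

\subsection{Choosing an absolute value}

\begin{lem}[{\cite[Lemma 4.1]{Tits}}]\label{lem:tits}
Let $\FF$ be a finitely generated field and let $\alpha\in\FF^\times$ have infinite
order. Then $\FF$ embeds in a local field whose absolute value satisfies
$|\alpha|\ne1$.
\end{lem}

We may assume that $\FF$ is generated by the coefficients of the elements of $S$.
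Since $\GG$ is not virtually abelian, the finitely generated abelian group
$\lambda(\GG)$ is infinite, so it has an element of infinite order. Lemma
\ref{lem:tits} gives an absolute value on $\FF$ for which $|\lambda|$ is not
identically $1$ on $\GG$. As $\mu$ is symmetric and adapted, some $a\in\supp\mu$ has
$|\lambda(a)|<1$. Conjugating $\GG$ by a translation, we move the fixed point of $a$ to
$0$. Thus
\begin{equation}\label{eq:a}
 \mu(a)>0,\qquad a\xi=\lambda(a)\xi,\qquad |\lambda(a)|<1 .
\end{equation}

\subsection{The drift of the logarithm}

Let $\ell(\xi)=\log(1+|\xi|)$ and $K=\max_{s\in S}\log(1+|\lambda(s)|+|c(s)|)$. For
$s\in S$ we have $\ell(s\xi)\le\ell(\xi)+K$ and $\log|\lambda(s)|\le K$. Iterating, and
using $S=S^{-1}$, we get for all $x\in\GG$ and $\xi\in\FF$
\begin{equation}\label{eq:K}
 |\ell(x\xi)-\ell(\xi)|\le K\|x\|
 \qquad\text{and}\qquad
 \big|\log|\lambda(x)|\big|\le K\|x\| .
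\end{equation}
For a function $u$ on $\FF$ and for $r\ge0$, define
\[
 Pu(\xi)=\sum_s\mu(s)u(s\xi),\qquad
 \eta(r)=\sum_s\mu(s)\log\big(1+e^{2K\|s\|-r}\big).
\]
The function $\eta$ is positive and decreasing.

\begin{lem}\label{lem:drift}
We have $\sum_{j=0}^\infty\eta(j)<\infty$ and $P\ell-\ell\le\eta\circ\ell$.
\end{lem}

\begin{proof}
Let $b\ge0$. In the sum $\sum_{j\ge0}\log(1+e^{b-j})$, the terms with $j\le b$
contribute at most $(b+1)^2$, and the others at most $\sum_{j>b}e^{b-j}<2$. So the
first claim follows from the second moment assumption.

By \eqref{eq:K}, $1+|c(s)|=e^{\ell(s0)}\le e^{K\|s\|}\le|\lambda(s)|e^{2K\|s\|}$ for
every $s\in\GG$. Therefore
\[
 1+|s\xi|\le|\lambda(s)|\,|\xi|+1+|c(s)|
 \le|\lambda(s)|\,e^{\ell(\xi)}\big(1+e^{2K\|s\|-\ell(\xi)}\big).
\]
Take logarithms and average over $s$. The term $\sum_s\mu(s)\log|\lambda(s)|$ vanishes
because $\mu$ is symmetric.
\end{proof}

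\subsection{Occupation measures}

Let $\xi_0=0$ and $\xi_{t+1}=U_{t+1}\xi_t$. This is a Markov chain on a countable subset
of $\FF$, with transition operator $P$. For $n\ge1$ and $A\subset\FF$ put
\[
 Z_n=\sum_{t=0}^{n-1}\E\,\eta(\ell(\xi_t)),\qquad
 \nu_n(A)=\frac1{Z_n}\sum_{t=0}^{n-1}\PP[\xi_t\in A].
\]
Thus $\int\eta\circ\ell\,d\nu_n=1$. Since $\E\,Pu(\xi_t)=\E\,u(\xi_{t+1})$, every
bounded $u$ satisfies
\begin{equation}\label{eq:telescope}
 \int(Pu-u)\,d\nu_n=\frac{\E\,u(\xi_n)-u(0)}{Z_n}.
\end{equation}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
There are constants $C,R,\varepsilon>0$ such that:
\begin{enumerate}
\item[(a)] $\nu_n\{r\le\ell<r+1\}\le C$ for all $n\ge1$ and $r\ge0$;
\item[(b)] $Z_n\to\infty$;
\item[(c)] $\nu_n\{|\xi|\le R\}\ge\varepsilon$ for all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:a}, $\ell(a\xi)-\ell(\xi)\to\log|\lambda(a)|<0$ as $|\xi|\to\infty$. Fix
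$\delta,r_0>0$ such that $\ell(a\xi)\le\ell(\xi)-2\delta$ whenever $\ell(\xi)\ge r_0$.
Let $A_r=\{r\le\ell<r+\delta\}$ and $\ell_r=\min\{\ell,r\}$. We claim that for
$r\ge r_0$,
\begin{equation}\label{eq:key}
 P\ell_r-\ell_r\le\eta\circ\ell-\delta\mu(a)\one_{A_r}.
\end{equation}
If $\ell(\xi)<r$, the left side at $\xi$ is at most $P\ell(\xi)-\ell(\xi)$, and
Lemma \ref{lem:drift} applies. If $\ell(\xi)\ge r$, the left side equals
$\sum_s\mu(s)(\ell_r(s\xi)-r)$, which has no positive terms. If moreover $\xi\in A_r$,
then $\ell(a\xi)\le r-\delta$, so the term $s=a$ is at most $-\delta\mu(a)$. This proves
\eqref{eq:key}.

Integrate \eqref{eq:key} against $\nu_n$. By \eqref{eq:telescope} and $\ell_r(0)=0$,
\begin{equation}\label{eq:integrated}
 \frac{\E\,\ell_r(\xi_n)}{Z_n}+\delta\mu(a)\,\nu_n(A_r)\le1
 \qquad(r\ge r_0).
\end{equation}
Both terms on the left are non-negative, so each is at most $1$.

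(a) For $r\ge r_0$, the second term gives $\nu_n(A_r)\le1/(\delta\mu(a))$. For
$0\le r<r_0$, the identity $\int\eta\circ\ell\,d\nu_n=1$ gives
$\nu_n(A_r)\le1/\eta(r_0+\delta)$. Now cover $[r,r+1)$ by $\lceil1/\delta\rceil$
intervals of length $\delta$.

(b) Letting $r\to\infty$ in the first term gives $\E\,\ell(\xi_n)\le Z_n$. Suppose that
the increasing sequence $(Z_n)_n$ is bounded by $M$. Then
$\PP[\ell(\xi_t)\le2M]\ge\frac12$ for all $t$, by Markov's inequality. Hence
$Z_n\ge\frac n2\,\eta(2M)\to\infty$, a contradiction.

(c) By Lemma \ref{lem:drift} there is an integer $J$ with
$C\sum_{j\ge J}\eta(j)\le\frac12$. By (a),
\[
 1=\int\eta\circ\ell\,d\nu_n\le\eta(0)\,\nu_n\{\ell<J\}+\tfrac12 .
\]
Take $R=e^J$ and $\varepsilon=1/(2\eta(0))$.
\end{proof}

\section{A positive harmonic function of linear growth}\label{sec:function}

With $C,R,\varepsilon$ as in Lemma \ref{lem:key}, define
\[
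 \varphi(\xi)=\min\big\{1,(R+1-|\xi|)^+\big\},\qquad
 f_n(x)=\int\varphi(x\xi)\,d\nu_n(\xi).
\]
So $0\le\varphi\le1$, with $\varphi(\xi)=1$ for $|\xi|\le R$ and $\varphi(\xi)=0$ for
$|\xi|\ge R+1$.

\subsection{Existence and harmonicity}

\begin{prop}\label{prop:harmonic}
A subsequence of $(f_n)_n$ converges pointwise to a positive function
$f\in\HF_1(\GG,\mu)$.
\end{prop}

\begin{proof}
If $\varphi(x\xi)\ne0$ then $\ell(\xi)\le\log(R+2)+K\|x\|$, by \eqref{eq:K}. So
Lemma \ref{lem:key}(a) gives
\begin{equation}\label{eq:linear}
 0\le f_n(x)\le C\big(1+\log(R+2)+K\|x\|\big).
\end{equation}
As $\GG$ is countable, a subsequence converges pointwise to a function $f$ obeying the
same bounds. Applying \eqref{eq:telescope} to $u(\xi)=\varphi(x\xi)$, we get
\[
 \Big|\sum_s\mu(s)f_n(xs)-f_n(x)\Big|\le\frac1{Z_n}.
\]
The right side tends to $0$ by Lemma \ref{lem:key}(b), and \eqref{eq:linear} allows
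dominated convergence on the left. Hence $f$ is $\mu$-harmonic.

If $f(x)=0$, then harmonicity forces $f(xs)=0$ for all $s\in\supp\mu$, and so
$f\equiv0$. But $f(1)\ge\varepsilon$ by Lemma \ref{lem:key}(c). Thus $f$ is positive.
\end{proof}

\subsection{Linearly independent translates}

\begin{prop}\label{prop:orbit}
For every $N$ there are $z_1,\dots,z_N\in\GG$ such that $z_1f,\dots,z_Nf$ are linearly
independent.
\end{prop}

\begin{proof}
The group $\GG$ contains a commutator $z\ne1$, which is a translation. Its conjugates
$a^{-q}za^{q}$ translate by $\lambda(a)^{-q}c(z)$, which is unbounded in $q$. So we can
choose translations $z_1,\dots,z_N\in\GG$ with $|c(z_i)-c(z_j)|>2(R+1)$ for $i\ne j$.

For each $j$, the $N$ functions $\xi\mapsto\varphi(z_i^{-1}z_j\xi)$ are supported in
disjoint balls. Choose $p\ge1$ so that $a^p$ maps all these balls, for all $j$, into
$\{|\xi|\le R\}$. Then
\[
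 \sum_{i=1}^N\varphi(z_i^{-1}z_j\xi)\le\varphi(a^p\xi)
 \qquad\text{for all $j$ and $\xi$}.
\]
Replace $\xi$ by $a^m\xi$, integrate against $\nu_n$ and pass to the limit:
\begin{equation}\label{eq:columns}
 \sum_{i=1}^N(z_if)(z_ja^m)\le f(a^{m+p})\qquad\text{for all $j$ and $m$}.
\end{equation}
Some $m$ satisfies $f(a^{m+p})<2f(a^m)$. Indeed, otherwise $f(a^{qp})\ge2^qf(1)$ for all
$q\ge0$, contrary to linear growth. For this $m$ consider the non-negative matrix
$\big((z_if)(z_ja^m)\big)_{i,j}$. Its diagonal entries equal $f(a^m)$, and by
\eqref{eq:columns} its column sums are less than $2f(a^m)$. It is therefore strictly
diagonally dominant, and hence invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Take $f$ from Proposition \ref{prop:harmonic} and apply Proposition \ref{prop:orbit}.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\subsection{The Lipschitz bound}\label{sec:lip}

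\begin{proof}[Proof of Corollary \ref{cor:lip}]
Both steps of the reduction in Section \ref{sec:reduction} preserve Lipschitz functions,
so it suffices to show that $f$ is Lipschitz. As $S=S^{-1}$, we need only an upper bound
on $f_n(x)-f_n(xs)$ that is uniform in $n$, $x\in\GG$ and $s\in S$.

Write $\lambda=\lambda(x)$, $c=c(x)$, $\rho=R+1$ and
$D=\{\xi:|\lambda\xi+c|\le\rho\}$. The function $\varphi$ is $1$-Lipschitz, and
$|\xi-s\xi|\le(1+e^K)e^{\ell(\xi)}$ by \eqref{eq:K}. Hence
\[
 f_n(x)-f_n(xs)\le\int_D\min\big\{1,\,(1+e^K)|\lambda|e^{\ell}\big\}\,d\nu_n .
\]
We bound the right side using Lemma \ref{lem:key}(a).

If $|c|\ge2\rho$, then $|c|/2\le|\lambda\xi|\le3|c|/2$ on $D$. So $\ell$ varies by at
most $\log3<2$ on $D$, and $\nu_n(D)\le2C$.

If $|c|<2\rho$, then $D\subset\{\ell\le L\}$, where $e^L=1+3\rho/|\lambda|$. When
$|\lambda|\ge1$, this gives $\nu_n(D)\le C(1+\log(1+3\rho))$. When $|\lambda|<1$, it
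gives
\[
 |\lambda|\int_De^{\ell}\,d\nu_n\le C|\lambda|\sum_{0\le j\le L}e^{j+1}
 \le C|\lambda|e^{L+2}\le Ce^2(1+3\rho).\qedhere
\]
\end{proof}

\end{document}
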